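\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\1}{{\bf 1}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\ls}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{maintheorem}{Theorem \ref{theorem:main}}
\newtheorem*{maincorollary}{Corollary \ref{corollary:regular}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
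\newtheorem{remark}[lemma]{Remark}

\title{Tensor products of weak modules for conformal vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a conformal vertex algebra on which the operators $L(n)$, $n\geq0$, act locally finitely. Its weights may be unbounded below and its weight spaces may be infinite dimensional. Suppose that the spaces of homomorphisms between finitely generated weak $V$-modules are finite dimensional. We show that tensor products of these modules exist, that compositions of logarithmic intertwining operators converge and are associative, and that the modules form a braided monoidal category. The same criterion holds for the weak modules which are integrable with respect to a Lie algebra in $V_1$. It applies in particular whenever $V$ is regular and of countable dimension.
\end{abstract}

\section{Introduction}

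Let $V$ be a conformal vertex algebra. In this paper we construct a tensor product theory for weak $V$-modules in which neither $V$ nor its modules satisfy a grading restriction.

A tensor product of two modules is an object representing their intertwining operators. The two basic questions are whether it exists and whether it is associative. For $\N$-graded weak modules over a vertex operator algebra, Tanabe \cite{T1} introduced $\Z$-graded intertwining operators and extended to them the fusion rule formula of Frenkel and Zhu \cite{FZ}. For arbitrary weak modules, Gao and Yang \cite{GY} represent the intertwining operators with a fixed target by a weak $V\otimes V$-module. These results describe single intertwining operators, whereas associativity concerns their compositions.

The general theory of compositions is due to Huang, Lepowsky, and Zhang \cite{HLZ}. It uses contragredient modules, and therefore needs strongly graded modules. It also assumes closure under tensor products and convergence. These assumptions are usually verified through cofiniteness conditions, which give differential equations \cite{H1}. In this way Huang treated $C_2$-cofinite vertex operator algebras \cite{H2} and, recently, the $C_1$-cofinite modules of any vertex operator algebra \cite{H3}. McRae and Negron \cite{MN} extended the latter result to unions of such modules. Finitely generated modules with weights unbounded below have been treated for particular algebras, such as the $\beta\gamma$ system \cite{AW} and affine $\mathfrak{sl}_2$ at admissible levels \cite{C}.

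We know of no comparable existence theorem when the weights of $V$ itself are unbounded below, even if $V$ is {\it regular}, that is, every weak $V$-module is completely reducible. An example is the fixed point algebra $V_L^{+}$ of an indefinite even lattice $L$, which is regular by \cite{T3}.

We show that one condition on homomorphisms answers both questions. We always assume that the $L(n)$, $n\geq 0$, act locally finitely on $V$, as they do on vertex operator algebras and on lattice vertex algebras of any signature. We fix a finite dimensional Lie algebra $\g\subset V_1$ for which $V$ is integrable, and write $\cC$ for the category of finitely generated integrable weak $V$-modules (see Definition \ref{definition:integrable}). The choice $\g=0$ is allowed, and then $\cC$ consists of {\it all} finitely generated weak modules. The condition is
\begin{align*}
\dim_{\C}\Hom_V(M,N)<\infty\quad\mbox{for all }M,N\in\cC. \tag{F}
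\end{align*}
Let $I\binom{W}{M_1\ M_2}$ be the space of logarithmic intertwining operators of the indicated type. Since $I\binom{N}{V\ M}\cong\Hom_V(M,N)$, condition (F) is necessary for the fusion rules in $\cC$ to be finite. Our main result is the following.

\begin{maintheorem}
Assume {\rm (F)}.
\begin{enumerate}
\item For $M_1,M_2\in\cC$, there exists $M_1\boxtimes M_2\in\cC$ such that
\[\Hom_V(M_1\boxtimes M_2,W)\cong I\binom{W}{M_1\ M_2}\]
naturally in the weak module $W$. In particular, the fusion rules in $\cC$ are finite.
\item Products and iterates of intertwining operators with inputs in $\cC$ converge. Every product continues analytically to an iterate, and conversely.
\item $(\cC,\boxtimes,V)$ is a braided monoidal category with twist $e^{2\pi iL(0)}$.
\end{enumerate}
\end{maintheorem}

\begin{maincorollary}
Let $V$ be regular and of countable dimension. Then the weak $V$-modules of finite length form a semisimple braided monoidal category with finite fusion rules. This applies to $V_L^{+}$ for every non-degenerate even lattice $L$.
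\end{maincorollary}

For a vertex operator algebra of CFT type and $\g=0$, condition (F) is equivalent to $C_2$-cofiniteness. The theorem also covers the Kazhdan--Lusztig category \cite{KL} at every non-critical level and the weight modules of the $\beta\gamma$ system (Remarks \ref{remark:C2} and \ref{remark:examples}). It does not contain the theorem of \cite{H3}, and we do not claim that $\cC$ is always abelian. Rigidity cannot be added to the conclusion, since it fails for $V_L^{+}$ whenever $L$ is not positive definite (Proposition \ref{proposition:nonrigid}).

The main idea is to replace finite dimensional {\it quotients} of the inputs by a finite dimensional {\it subspace} of the target. Restricted to suitable finite dimensional subspaces of the inputs, a composition of intertwining operators satisfies linear equations whose coefficients are polynomials in the positions $z_i$. When all the $z_i$ are set to zero, the solutions are described by homomorphisms from a fixed finitely generated module. Hence they form a finite dimensional space $F$. We then show that the whole composition is recovered from its projection to $F$ by a formal power series in the $z_i$. This projection satisfies a differential system with regular singularities. No contragredient module occurs in the argument.

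We use two further tools from earlier work. The first is Li's module of generalized intertwining operators \cite{Li1}. The second is the comparison of expansions attached to different bracketings, as in \cite{KL}, \cite{HLZ}, and \cite{Mo}.

The paper is organized as follows. Section \ref{section:preliminary} introduces integrable modules and draws the first consequences of (F). Section \ref{section:tensor} constructs tensor products. Section \ref{section:composition} proves convergence. Section \ref{section:main} proves the main theorem and gives its applications. Section \ref{section:notation} is a list of symbols.

\section{Preliminary}\label{section:preliminary}

Our reference for vertex algebras is \cite{LL}, and $\N=\{0,1,2,\ldots\}$. Throughout, $V=\bigoplus_{n\in\Z}V_n$ is a vertex algebra over $\C$ with a Virasoro element $\omega$, such that $L(-1)$ is the translation operator and $L(0)=n$ on $V_n$. We assume that each element of $V$ lies in a finite dimensional subspace stable under all $L(n)$, $n\geq 0$. A {\it weak module} is a module for the underlying vertex algebra, and we write $Y(a,y)=\sum_n a_ny^{-n-1}$ on it.

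We fix a finite dimensional subspace $\g\subset V_1$ such that
\[J_0K\in\g,\qquad J_1K,\ L(1)J\in\C\1,\qquad J_nK=L(n)J=0\quad(n\geq2)\]
for $J,K\in\g$. Then $\g$ is a Lie algebra, $\g[t]$ acts on every weak module by $Jt^n\mapsto J_n$, and
\begin{align}\label{eq:LJ}
[L(m),J_n]=-nJ_{m+n}\qquad(m,n\in\N).
\end{align}
We grade the enveloping algebra $U=U(\g[t])=\bigoplus_{d\in\N}U_d$ by $\deg Jt^n=n$.

\begin{definition}\label{definition:integrable}
A finite dimensional $\g[t]$-module $E$ is {\it integrable} if it is semisimple over $\g$ and $U_dE=0$ for all large $d$. A weak $V$-module is {\it integrable} if it is a sum of finite dimensional integrable $\g[t]$-submodules. We denote by $\cC$ the category of finitely generated integrable weak $V$-modules.
\end{definition}

We assume that $V$ is integrable, so that $V\in\cC$.

Finite dimensional integrable $\g[t]$-modules are closed under subquotients, finite direct sums, and tensor products. For tensor products this uses Chevalley's theorem on semisimple modules. If $E$ is such a module and $r\in\N$, then so is
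\begin{align}\label{eq:shift}
E[z]/z^rE[z],\quad\mbox{where $Jt^k$ acts as }J(t+z)^k.
\end{align}
Indeed, an element of $U_d$ acts as $\sum_{i<r}u_{d-i}z^i$ with $u_j\in U_j$.

A {\it type} is a pair $\tau=(N,\mathfrak I)$. Here $N$ is an $\N$-valued function on the homogeneous elements of $V$, and $\mathfrak I$ is a two-sided ideal of $U$ such that $U/\mathfrak I$ is a finite dimensional integrable module. The annihilator of any finite dimensional integrable module is such an ideal. For a weak module $W$, put
\[W^\tau=\{w\in W\mid \mathfrak Iw=0,\ \ a_nw=0\mbox{ for all homogeneous $a$ and }n\geq N(a)\}.\]

In a direct product of weak modules, call a vector {\it smooth} if, for each $a\in V$, it is killed by $a_n$ for all large $n$. By the commutator formula, the smooth vectors form a weak module.

\begin{lemma}\label{lemma:universal}
For each type $\tau$ there exist $P_\tau\in\cC$ and a generator $p$ of $P_\tau$ such that $f\mapsto f(p)$ is a bijection $\Hom_V(P_\tau,W)\to W^\tau$ for every weak module $W$.
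\end{lemma}
\begin{proof}
Take a set of representatives of the pairs $(W,w)$ in which $w\in W^\tau$ generates $W$. The vector $p=(w)$ of the product of these modules is smooth. The weak module $P_\tau$ which it generates has the required universal property.

It remains to show that $P_\tau$ is integrable. Let $E\subset P_\tau$ and $B\subset V$ be finite dimensional integrable $\g[t]$-submodules, and let $m\in\Z$. For large $r$, the commutator formula shows that
\[(B[z]/z^rB[z])\otimes E\longrightarrow P_\tau,\qquad bz^j\otimes e\mapsto b_{m+j}e\]
is a well-defined $\g[t]$-homomorphism. Thus the sum of all such $E$ is a $V$-submodule, and it contains $p$.
\end{proof}

We call a subspace of a weak module {\it stable} if it is finite dimensional and invariant under $\g[t]$ and all $L(n)$, $n\geq0$.

\begin{lemma}\label{lemma:stable}
Assume {\rm (F)} and let $M\in\cC$. Then $\dim M^\tau<\infty$ for every type $\tau$, and each finite subset of $M$ lies in a stable subspace. In particular, $M=\bigoplus_{h\in\C}M_h$ is the sum of the generalized eigenspaces of $L(0)$. The nilpotent part of $L(0)$ is a nilpotent $V$-endomorphism of $M$.
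\end{lemma}
\begin{proof}
The first assertion follows from Lemma \ref{lemma:universal}. Let $E\subset M$ be a finite dimensional $\g[t]$-submodule, and let $E'$ be the subspace generated from $E$ by the $L(m)$, $m\geq0$. It is $\g[t]$-invariant by \eqref{eq:LJ}. It suffices to show that $E'\subset M^\tau$ for some $\tau$.

Choose $d$ with $U_{d'}E=0$ for $d'\geq d$. Let $\mathfrak I$ be the ideal generated by these $U_{d'}$ and by the annihilator of $E$ in $U(\g)$. Then $U/\mathfrak I$ is finite dimensional and integrable. The ideal $\mathfrak I$ is invariant under the derivations \eqref{eq:LJ}, so $\mathfrak IE'=0$.

For homogeneous $a$, choose a finite dimensional subspace $B\ni a$ invariant under the $L(m)$, $m\geq0$. Choose $N(a)$ with $b_nE=0$ for $b\in B$ and $n\geq N(a)$. The formula
\[[L(m),b_n]=-(m+n+1)b_{m+n}+\sum_{j=1}^{m+1}\binom{m+1}{j}(L(j-1)b)_{m+n+1-j}\]
involves only modes of $B$ of index at least $n$. Hence $b_nE'=0$ for the same $b$ and $n$.

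Finally, the nilpotent part of $L(0)$ commutes with all $a_n$. It is nilpotent because $M$ is finitely generated.
\end{proof}

Let $n\geq2$, let $z=(z_1,\ldots,z_{n-1})$ be formal variables, and put $z_n=0$. For $a\in V$ and $f(y)=\prod_{i=1}^n(y-z_i)^{l_i}$ with $l_i\in\Z$, define
\[a[f]_\infty=\Res_yf(y)Y(a,y),\qquad a[f]_i=\Res_yf(z_i+y)Y(a,y).\]
We expand $f(y)$ in descending powers of $y$, and $f(z_i+y)$ in ascending powers of $y$. The operator $a[f]_i$ acts on the $i$-th factor of a tensor product.

\begin{definition}[{\cite{Mil,HLZ}}]
Let $M_1,M_2,W$ be weak modules. A {\it (logarithmic) intertwining operator} of type $\binom{W}{M_1\ M_2}$ is a linear map
\[M_1\otimes M_2\to W[\log x]\{x\},\qquad u\otimes v\mapsto\Y(u,x)v\]
with the following properties.
\begin{enumerate}
\item For given $u,v$, and $\alpha\in\C$, the coefficient of $x^{\alpha-m}$ vanishes for all large $m\in\N$.
\item For $a\in V$ and $f=(y-x)^ly^k$ with $l,k\in\Z$, taking $z_1=x$,
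\begin{align}\label{eq:borcherds}
a[f]_\infty\Y(u,x)v=\Y(a[f]_1u,x)v+\Y(u,x)a[f]_2v.
\end{align}
\item $\Y(L(-1)u,x)=\frac{d}{dx}\Y(u,x)$.
\end{enumerate}
\end{definition}

Equation \eqref{eq:borcherds} is the Borcherds identity. Its case $l=0$ shows that the coefficients of $\Y$ span a submodule of $W$. We also have
\begin{align}\label{eq:vanish}
\Y(u,x)v=0\quad\Longrightarrow\quad \Y(u,x)a_kv=\Y(a_ku,x)v=0\quad(a\in V,\ k\in\Z).
\end{align}
To see the first equality, take $l$ so large that $a[f]_1u=0$. Since $a[f]_2$ is $(-x)^la_k$ plus higher modes, descending induction on $k$ applies. For the second, exchange the roles of $k$ and $l$.

For a vector space $W$, we denote by $W\ls{x}$ the space of finite sums of series $x^\alpha(\log x)^kw(x)$ with $\alpha\in\C$, $k\in\N$, and $w(x)\in W[[x]]$.

\section{Tensor products of integrable modules}\label{section:tensor}

From now until the end of the proof of Theorem \ref{theorem:main}, we assume (F).

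Let $M_1,\ldots,M_n\in\cC$, let $E_i\subset M_i$ be stable subspaces, and put $E=E_1\otimes\cdots\otimes E_n$. Both $\g[t]$ and $L(0)$ act on $E$ by the sum of their actions on the factors. For a weak module $W$, put
\[H=\Hom_\C(E,W),\qquad D\varphi=L(0)\circ\varphi-\varphi\circ L(0)\quad(\varphi\in H).\]
For homogeneous $a\in V$, choose $N_i(a)\in\N$ with $a_kE_i=0$ for $k\geq N_i(a)$, and put $N(a)=\sum_iN_i(a)$. We consider the following equations for a series $\Phi$ in $z$ with coefficients in $H$, where $k\in\N$ and $J\in\g$:
\begin{align}
a[f]_\infty\circ\Phi&=0,\qquad f=y^k\prod_{i=1}^n(y-z_i)^{N_i(a)},\label{eq:E1}\\
J_k\circ\Phi-\Phi\circ\sum_{i=1}^nJ[y^k]_i&=0.\label{eq:E2}
\end{align}
For $n=2$, the restriction of an intertwining operator to $E$ satisfies them by \eqref{eq:borcherds}.

We index these equations by $e$ and write them as $A^e(z)\Phi=0$, where
\[A^e(z)=\sum_{\nu\in\N^{n-1}}A^e_\nu z^\nu\in\End_\C(H)[z].\]
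Put $\delta_e=\wt a-k-N(a)-1$ for \eqref{eq:E1} and $\delta_e=-k$ for \eqref{eq:E2}. Then
\begin{align}\label{eq:degree}
[D,A^e_\nu]=(\delta_e+|\nu|)A^e_\nu.
\end{align}
Let $F(W)=\bigcap_e\ker A^e_0$. This space is $D$-invariant by \eqref{eq:degree}.

\begin{lemma}\label{lemma:F}
If $W\in\cC$, then $\dim F(W)<\infty$. There is a finite set $\Sigma\subset\C$, independent of the weak module $W$, such that $F(W)$ is a sum of generalized eigenspaces of $D$ with eigenvalues in $\Sigma$.
\end{lemma}
\begin{proof}
At $z=0$, equation \eqref{eq:E2} says that $\varphi:E\to W$ is a $\g[t]$-homomorphism. Equation \eqref{eq:E1} says that its image is killed by $a_k$ for $k\geq N(a)$. Thus $F(W)\subset\Hom_\C(E,W^\tau)$, where $\tau$ consists of $N$ and the annihilator of $E$. The first assertion follows from Lemma \ref{lemma:stable}.

By the same lemma, a nonzero polynomial in $L(0)$ kills the generator of $P_\tau$. It therefore kills $W^\tau$ for every $W$. Take for $\Sigma$ the differences between its roots and the eigenvalues of $L(0)$ on $E$.
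\end{proof}

\begin{proposition}\label{proposition:tensor}
For $M_1,M_2\in\cC$, there exist $M_1\boxtimes M_2\in\cC$ and an intertwining operator $\Y$ of type $\binom{M_1\boxtimes M_2}{M_1\ M_2}$ such that
\[\Hom_V(M_1\boxtimes M_2,W)\to I\binom{W}{M_1\ M_2},\qquad g\mapsto g\circ\Y\]
is bijective for every weak module $W$. The operator $\Y$ takes values in $(M_1\boxtimes M_2)\ls{x}$, and its coefficients span $M_1\boxtimes M_2$.
\end{proposition}
\begin{proof}
We first find bounds which hold for every intertwining operator $\Y$ into any weak module $W$. Let $E=E_1\otimes E_2$ be as above, and write
\[\Y|_E=\Phi=\sum_{\beta,k}\varphi_{\beta,k}x^\beta(\log x)^k.\]
Taking $a=\omega$ and $f=y$ in \eqref{eq:borcherds} gives $x\frac{d}{dx}\Phi=D\Phi$, that is,
\begin{align}\label{eq:euler2}
(D-\beta)\varphi_{\beta,k}=(k+1)\varphi_{\beta,k+1}.
\end{align}
Hence $\varphi_{\beta,k}$ belongs to the generalized $\beta$-eigenspace of $D$.

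Call $\alpha$ a {\it leading exponent} if it is the least exponent of $\Phi$ in $\alpha+\Z$. For such an $\alpha$, all $\varphi_{\alpha,k}$ lie in $F(W)$. Thus $\alpha\in\Sigma$, and every exponent of $\Phi$ lies in $\Sigma+\N$. By \eqref{eq:E1} and induction on $j$,
\[a_m\circ\varphi_{\alpha+j,k}=0\qquad(m\geq N(a)+j).\]
By \eqref{eq:E2}, the map $ex^i\mapsto\varphi_{\alpha+j-i,k}(e)$ is a $\g[t]$-homomorphism
\[(E_1[x]/x^{j+1}E_1[x])\otimes E_2\longrightarrow W,\]
whose source is integrable by \eqref{eq:shift}. For a given $\beta=\alpha+j$, only finitely many $j$ are possible. Consequently there are types $\tau_\beta$, independent of $\Y$ and $W$, with
\begin{align}\label{eq:uniform}
\varphi_{\beta,k}(E)\subset W^{\tau_\beta}.
\end{align}

Now choose $E_i$ to generate $M_i$. Let $W'$ be the submodule generated by the $\varphi_{\alpha,0}(E)$ with $\alpha\in\Sigma$. It contains all $\varphi_{\alpha,k}(E)$, $\alpha\in\Sigma$, by \eqref{eq:euler2}. The induced operator into $W/W'$ has no leading exponent on $E$, so it vanishes on $E$. By \eqref{eq:vanish} it vanishes identically. Therefore $W'$ is the span of all coefficients of $\Y$.

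By \eqref{eq:uniform}, $W'$ is a quotient of the fixed module
\[P=\bigoplus_{\alpha\in\Sigma}P_{\tau_\alpha}^{\oplus\dim E}\in\cC.\]
So the nilpotent part of $L(0)$ on $W'$ has order bounded independently of $\Y$. By \eqref{eq:euler2}, the powers of $\log x$ in the restriction of $\Y$ to any given pair of stable subspaces are also bounded independently of $\Y$.

Take a set of representatives of all intertwining operators from $M_1\otimes M_2$ into quotients of $P$, and form their direct product. Its coefficients are smooth by \eqref{eq:uniform}. The bounds on exponents and logarithms show that it is an intertwining operator, and that its values are finite sums of the required form. Let $M_1\boxtimes M_2$ be the span of its coefficients. This is a quotient of $P$ by what we have shown, so it belongs to $\cC$. The projections of the product give the required factorizations. They are unique because the coefficients span.
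\end{proof}

We use the same letter $\Y$ for all these universal operators. The universal property makes $\boxtimes$ a bifunctor on $\cC$.

\section{Compositions of intertwining operators}\label{section:composition}

Let $M_1,\ldots,M_n\in\cC$, and let $b$ be a complete bracketing of the word $12\cdots n$. We denote the corresponding tensor product by $X_b\in\cC$.

A {\it node} of $b$ is a bracketed subword $v=(b_1b_2)$, and the whole word is the {\it root}. Put $x_v=z_i-z_j$, where $i$ and $j$ are the last letters of $b_1$ and $b_2$. The $n-1$ variables $x_v$ are linear coordinates for $z$. Composing the operators $\Y(\ ,x_v)$ gives a series $\Y_b(w)$ for $w\in M_1\otimes\cdots\otimes M_n$. For example,
\begin{align*}
\Y_{1(23)}(w_1\otimes w_2\otimes w_3)&=\Y(w_1,z_1)\Y(w_2,z_2)w_3,\\
\Y_{(12)3}(w_1\otimes w_2\otimes w_3)&=\Y(\Y(w_1,z_1-z_2)w_2,z_2)w_3.
\end{align*}
The coefficients of $\Y_b$ span $X_b$. By Proposition \ref{proposition:tensor}, any composition of shape $b$, with arbitrary weak modules as intermediate modules and target, is $g\circ\Y_b$ for a unique homomorphism $g$.

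Number the nodes so that each precedes the nodes inside it. For a vector space $W$, put
\[W_b=W\ls{x_1}\cdots\ls{x_{n-1}}.\]
The ring $\End_\C(W)[[z]]$ acts on $W_b$. So does
\[R=\C[z][(z_i-z_j)^{-1}\mid 1\leq i<j\leq n].\]
We write $\partial_i=\partial/\partial z_i$ for $i<n$.

\begin{lemma}\label{lemma:ward}
We have $\partial_i\Y_b(w)=\Y_b(\omega[1]_iw)$, where $\omega[1]_i$ is $L(-1)$ on the $i$-th factor. Moreover,
\begin{align}\label{eq:ward}
a[f]_\infty\Y_b(w)=\sum_{i=1}^n\Y_b(a[f]_iw)
\end{align}
if $f$ is a polynomial. For $b=1(23)$, this holds for all $f=\prod_i(y-z_i)^{l_i}$ with $l_i\in\Z$.
\end{lemma}
\begin{proof}
For polynomial $f$, apply \eqref{eq:borcherds} at each node in turn. For $v=(b_1b_2)$, the operator $\partial/\partial x_v=\sum_{i\in b_1}\partial_i$ inserts $L(-1)$ in front of $\Y_{b_1}$. The formula for $\partial_i$ now follows from \eqref{eq:ward} with $a=\omega$ and $f=1$.

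Let $f=(y-z_1)^l(y-z_2)^my^k$. Expand $(y-z_2)^m$ in non-negative powers of $z_2$, and apply \eqref{eq:borcherds} to the outer operator. This gives the term $i=1$ of \eqref{eq:ward}, together with
\[\Y(w_1,z_1)\sum_{j\geq0}\binom lj(-z_1)^{l-j}\,a[(y-z_2)^my^{k+j}]_\infty\Y(w_2,z_2)w_3.\]
Applying \eqref{eq:borcherds} to the inner operator gives the terms $i=2,3$. Only finitely many terms of each expansion contribute to a given power of $z_2$.
\end{proof}

Take $W=X_b$ in Section \ref{section:tensor}. By Lemma \ref{lemma:ward}, $\Phi=\Y_b|_E\in H_b$ satisfies \eqref{eq:E1} and \eqref{eq:E2}. We grade $H=\bigoplus_hH_h$ by the generalized eigenvalues of $D$. Put $F=F(W)$, and choose a projection $\pi:H\to F$ of degree zero. The next lemma reduces the study of $\Phi$ to finitely many scalar series.

\begin{lemma}\label{lemma:key}
There exists $S(z)=\sum_\nu S_\nu z^\nu\in\Hom_\C(F,H)[[z]]$, with $S_\nu$ of degree $|\nu|$, such that
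\[\Phi=S(z)\,\pi\Phi.\]
\end{lemma}
\begin{proof}
Put $\widetilde H=\bigoplus_h\prod_eH_{h+\delta_e}$. By \eqref{eq:degree}, $A_\nu=(A_\nu^e)_e$ is a map $H\to\widetilde H$ of degree $|\nu|$. The series $A(z)=\sum_\nu A_\nu z^\nu$ satisfies $A(z)\Phi=0$ in $\widetilde H_b$, since this holds in each component $e$.

As $\ker A_0=F$, there is a linear map $G:\widetilde H\to H$ of degree zero with $GA_0=1-\pi$. Put $T(z)=G(A(z)-A_0)$. Applying $G$ to $A(z)\Phi=0$, we obtain
\[(1+T(z))\Phi=\pi\Phi.\]
Since $T(0)=0$, the element $1+T(z)$ is invertible in the ring $\End_\C(H)[[z]]$, which acts on $H_b$. Take $S(z)=(1+T(z))^{-1}|_F$.
\end{proof}

\begin{lemma}\label{lemma:ode}
There exist polynomials $C_i(z)\in\End_\C(F)[z]$, $i<n$, such that $\varphi=\pi\Phi$ satisfies
\begin{align}\label{eq:ode}
\Big(\prod_{j\neq i}(z_i-z_j)\Big)\partial_i\varphi=C_i(z)\varphi,\qquad\sum_{i<n}z_i\partial_i\varphi=D\varphi.
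\end{align}
\end{lemma}
\begin{proof}
Use \eqref{eq:ward} with $a=\omega$ and $f=\prod_{j\neq i}(y-z_j)$. For $j\neq i$, the operator $\omega[f]_j$ is a $\C[z]$-linear combination of the $L(k)$, $k\geq0$. The same holds for $\omega[f]_i-f(z_i)L(-1)$. These operators preserve $E[z]$. Hence
\[f(z_i)\partial_i\Phi=Q_i(z)\Phi,\]
where $Q_i(z)\in\End_\C(H)[z]$ has coefficients which are finite sums of homogeneous operators. Put $C_i=\pi Q_iS$. Only finitely many degrees occur in $F$, and $S_\nu$ has degree $|\nu|$, so $C_i$ is a polynomial. The second equation follows by taking $f=y$.
\end{proof}

Let $Z\subset\C^{n-1}$ be the set where $z_1,\ldots,z_{n-1},0$ are distinct. Its coordinate ring is $R$. It contains the real chamber
\[\Delta_n=\{z_1>\cdots>z_{n-1}>0\}.\]
A finitely generated $R$-module with an integrable connection is a vector bundle on $Z$. We use two results of Deligne \cite[II, Theorem 4.1 and Proposition 5.4]{D}.
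\begin{enumerate}
\item[(D1)] The connection has regular singularities if it is regular along general transversal curves at every boundary component of one normal compactification of $Z$.
\item[(D2)] Suppose it has regular singularities, and that the boundary of a smooth partial compactification is $s_1\cdots s_r=0$ in local coordinates $s$. Then there is a local meromorphic frame on which the $s_j\partial/\partial s_j$, $j\leq r$, act by commuting constant matrices and the other $\partial/\partial s_j$ act by zero. In particular, every solution is locally a finite sum of terms $s^\alpha(\log s)^kg(s)$ with $g$ holomorphic, where the multi-indices $\alpha,k$ involve only $s_1,\ldots,s_r$.
\end{enumerate}
Let $\cN$ be the space of analytic functions on $\Delta_n$ which belong to a finitely generated, $\partial_i$-invariant $R$-module of functions with regular singularities. These functions continue analytically along every path in $Z$.

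For a bracketing $b$, put $s_v=x_v$ if $v$ is the root. Otherwise put $s_v=x_v/x_{v'}$, where $v'$ is the smallest node properly containing $v$. Each $z_i-z_j$ with $i<j$ is a monomial in $s$ times a polynomial with constant term $1$. Thus (D2) applies at $s=0$, and small positive values of $s$ give points of $\Delta_n$. Expansion there, with real logarithms, defines an injective $R$-linear map
\[\iota_b:\cN\longrightarrow\C_b\]
which commutes with the $\partial_i$.

For $M\in\cC$, call $\Psi\in M[[z]]$ {\it homogeneous} if there is an $h$ such that the coefficient of $z^\nu$ lies in $M_{h+|\nu|}$ for all $\nu$. Let
\[\widehat M\subset\prod_{h\in\C}(M_h\otimes\cN)\]
be the span of the products $g\Psi$ with $g\in\cN$ and $\Psi$ homogeneous. The rule $g\Psi\mapsto\iota_b(g)\Psi$ defines an injection $\iota_b:\widehat M\to M_b$, as one sees by projecting to each $M_h$. The ring $R$, the $\partial_i$, and the operators $a[f]_\infty$ act on $\widehat M$ compatibly with every $\iota_b$. For $a[f]_\infty$, this is because it preserves homogeneous series.

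\begin{proposition}\label{proposition:convergence}
There is a unique linear map $\Phi_b:M_1\otimes\cdots\otimes M_n\to\widehat{X_b}$ with $\Y_b=\iota_b\Phi_b$. Each weight component of $\Y_b(w)$ has coefficients in a finite dimensional space. It converges absolutely when all $s_v$ are nonzero and those at the nodes other than the root are sufficiently small.
\end{proposition}
\begin{proof}
We may assume that $w$ is a tensor product of homogeneous vectors. Choose $E$ containing $w$. Let $\mathcal D\subset\C_b$ be the $R$-span of the coordinates of $\varphi=\pi\Phi$ in a homogeneous basis of $F$. By \eqref{eq:ode}, it is a finitely generated $R$-module with an integrable connection.

We apply (D1) to $Z\subset{\mathbb P}^{n-1}$. The first equation of \eqref{eq:ode} has a simple pole at a general point of $z_i=z_j$. The second gives regularity at infinity along lines through the origin. Hence $\mathcal D$ has regular singularities.

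The algebra $\C_b$ contains the convergent power series in $s$ and the $s_v^{-1}$. So the frame given by (D2) maps to a column vector $\mathbf e$ over $\C_b$ satisfying $s_v\partial\mathbf e/\partial s_v=\Gamma_v\mathbf e$, with commuting constant matrices $\Gamma_v$. All partial derivatives of $\prod_vs_v^{-\Gamma_v}\mathbf e$ vanish, so this vector is constant. Therefore each element of $\mathcal D$ is a finite sum of convergent series $s^\alpha(\log s)^kg(s)$. Their sums form a solution of $\mathcal D$, which continues to $\Delta_n$. Thus $\mathcal D\subset\iota_b\cN$.

Write $\varphi=\sum_j\iota_b(g_j)\varphi_j$, where the $\varphi_j$ form the chosen basis of $F$. By Lemma \ref{lemma:key},
\[\Y_b(w)=\sum_j\iota_b(g_j)\,(S(z)\varphi_j)(w),\]
and each series $(S(z)\varphi_j)(w)$ is homogeneous. This gives $\Phi_b$. By the second equation of \eqref{eq:ode}, only finitely many powers of the root variable occur in a weight component when it is written in the coordinates $s$. Hence that variable need not be small.
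\end{proof}

For $n=3$, the boundary has no further component in the region where the non-root variable $s_v$ has absolute value less than $1$. Hence products converge for $|z_1|>|z_2|>0$, and iterates converge for $|z_2|>|z_1-z_2|>0$.

\section{The main theorem}\label{section:main}

We begin with commutativity and units. By skew-symmetry \cite[Part II, Proposition 3.44]{HLZ} and Proposition \ref{proposition:tensor}, there are natural isomorphisms $c:M_1\boxtimes M_2\to M_2\boxtimes M_1$ such that
\begin{align}\label{eq:braiding}
c\,\Y(u,x)v=e^{xL(-1)}\Y(v,e^{\pi i}x)u.
\end{align}
If $\Y'$ has type $\binom{W}{V\ M}$, then $\Y'(\1,x)$ is a constant $V$-homomorphism and $\Y'(a,x)=\Y'(\1,x)Y(a,x)$. Hence there are natural isomorphisms $\lambda:V\boxtimes M\to M$ and $\rho:M\boxtimes V\to M$ with
\begin{align}\label{eq:unit}
\lambda\,\Y(a,x)u=Y(a,x)u,\qquad\rho\,\Y(u,x)a=e^{xL(-1)}Y(a,-x)u.
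\end{align}

To construct the associativity isomorphism, we use the following form of a result of Li \cite{Li1}.

\begin{lemma}\label{lemma:hom}
Let $N,M$ be weak modules. Let $\cH$ be the space of linear maps $\psi(x):N\to M\ls{x}$ such that, for each $a\in V$,
\[(y-x)^k\big(Y(a,y)\psi(x)-\psi(x)Y(a,y)\big)=0\]
for some $k\in\N$. Then $\cH$ is a weak module under
\[(a_l\psi)(x)=\Res_y\big((y-x)^lY(a,y)\psi(x)-(-x+y)^l\psi(x)Y(a,y)\big),\]
and the map $\psi\otimes v\mapsto\psi(x)v$ satisfies \eqref{eq:borcherds}.
\end{lemma}
\begin{proof}
We have $M\ls{x}\subset\widetilde M((x))$, where $\widetilde M$ is the direct sum of the copies $Mx^\alpha(\log x)^k$ of $M$, with $k\in\N$ and $\alpha$ running over representatives of $\C/\Z$. Extend each $\psi(x)$ by zero to a field on $N\oplus\widetilde M$. These fields and the $Y(a,x)$ are mutually local. By \cite[Theorem 5.5.18]{LL}, they generate a vertex algebra having $N\oplus\widetilde M$ as a module. The map $a\mapsto Y(a,x)$ is a homomorphism from $V$ to this algebra, and $\cH$ is a $V$-submodule of it. The last assertion is a case of the Jacobi identity on $N\oplus\widetilde M$.
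\end{proof}

\begin{lemma}\label{lemma:factor}
For $M_1,M_2,M_3\in\cC$, there is a unique homomorphism
\[\cA:(M_1\boxtimes M_2)\boxtimes M_3\to M_1\boxtimes(M_2\boxtimes M_3)\]
such that $\cA\,\Phi_{(12)3}=\Phi_{1(23)}$.
\end{lemma}
\begin{proof}
Put $M=X_{1(23)}$, $x=z_2$, and $x_0=z_1-z_2$. The map $Q=\iota_{(12)3}\Phi_{1(23)}$ takes values in $M\ls{x}\ls{x_0}$. The identities of Lemma \ref{lemma:ward} for $1(23)$ hold in $\widehat M$, so they hold for $Q$. For fixed $w_1,w_2$, write
\[Q(w_1\otimes w_2\otimes w_3)=\sum_{\beta,j}\psi_{\beta,j}(x)w_3\;x_0^\beta(\log x_0)^j,\]
and put
\[\Y'(w_1,x_0)w_2=\sum_{\beta,j}\psi_{\beta,j}\,x_0^\beta(\log x_0)^j.\]
We claim that $\Y'$ is an intertwining operator into the module $\cH$ of Lemma \ref{lemma:hom}, with $N=M_3$.

Let $f=(y-z_1)^l(y-z_2)^my^k$, with $l,m\in\N$ so large that the terms $i=1,2$ of \eqref{eq:ward} vanish. For all $k\in\Z$ and $w_3\in M_3$, we get
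\begin{align}\label{eq:third}
a[f]_\infty Q(w_1\otimes w_2\otimes w_3)=Q(w_1\otimes w_2\otimes a[f]_3w_3).
\end{align}
Choose a finite sum $\Lambda$ of spaces $x_0^\beta(\log x_0)^jM\ls{x}[[x_0]]$ which contains $Q(w_1\otimes w_2\otimes w_3)$ for all $w_3$ in a finite generating set of $M_3$. The operator $a[f]_3$ is $(-z_1)^l(-z_2)^ma_k$ plus higher modes, and $z_1,z_2$ act invertibly on $\Lambda$. By \eqref{eq:third} and descending induction on $k$, the vectors $w_3$ with $Q(w_1\otimes w_2\otimes w_3)\in\Lambda$ form a submodule. This submodule is $M_3$, which proves the truncation property of $\Y'$.

Taken together for all $k$, the equations \eqref{eq:third} say that
\[(y-x-x_0)^l(y-x)^m\sum_{\beta,j}[Y(a,y),\psi_{\beta,j}(x)]\,x_0^\beta(\log x_0)^j=0.\]
If $\beta$ is a leading exponent, induction on $r$ shows that $(y-x)^{l+m+r}$ kills $[Y(a,y),\psi_{\beta+r,j}(x)]$. Thus all the coefficients of $\Y'$ lie in $\cH$.

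Next take $f=(y-z_1)^l(y-z_2)^m$ with arbitrary $l,m\in\Z$. Both at $y=\infty$ and at $y=0$, we have
\[f=\sum_{r\geq0}\binom lr(-x_0)^r(y-x)^{l+m-r}.\]
So $a[f]_\infty Q(w)-Q(a[f]_3w)$, for $w=w_1\otimes w_2\otimes w_3$, is the value at $w_3$ of
\[\sum_{r\geq0}\binom lr(-x_0)^ra_{l+m-r}\,\Y'(w_1,x_0)w_2.\]
Also $f(z_1+y)=y^l(x_0+y)^m$ and $f(z_2+y)=(y-x_0)^ly^m$. Hence \eqref{eq:ward} for $Q$ is exactly \eqref{eq:borcherds} for $\Y'$. Since $\partial/\partial x_0=\partial_1$, the derivative property holds as well. This proves the claim.

By Proposition \ref{proposition:tensor}, $\Y'=g\circ\Y$ for a homomorphism $g:M_1\boxtimes M_2\to\cH$, whose image is spanned by the coefficients of $\Y'$. At fixed $x_0$ we have $\partial/\partial x=\partial_1+\partial_2$. Comparing with the case $a=\omega$, $l=m=0$ above gives $L(-1)\psi=d\psi/dx$ on the image of $g$. By Lemma \ref{lemma:hom}, $u\otimes w_3\mapsto g(u)(x)w_3$ is therefore an intertwining operator of type $\binom{M}{M_1\boxtimes M_2\ M_3}$. The corresponding homomorphism $\cA$ satisfies $\cA\,\Y_{(12)3}=Q$, as required. It is unique because the coefficients of $\Y_{(12)3}$ span.
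\end{proof}

\begin{lemma}\label{lemma:iso}
The maps $\cA$ are natural isomorphisms.
\end{lemma}
\begin{proof}
Naturality follows from the defining equation. The projection to the cokernel of $\cA$ kills $\Phi_{1(23)}$, and hence all coefficients of $\Y_{1(23)}$. So $\cA$ is surjective. For $N\in\cC$, put
\begin{align*}
p_{123}&=\dim\Hom_V(M_1\boxtimes(M_2\boxtimes M_3),N),\\
q_{123}&=\dim\Hom_V((M_1\boxtimes M_2)\boxtimes M_3,N).
\end{align*}
These numbers are finite by (F). Surjectivity of $\cA$ and the isomorphisms $c$ give
\[p_{123}\leq q_{123}=p_{321}\leq q_{321}=p_{123}.\]
Thus composition with $\cA$ is bijective for every $N\in\cC$, and Yoneda's lemma applies.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{theorem:main}
Assume {\rm (F)}.
\begin{enumerate}
\item For $M_1,M_2\in\cC$, there exists $M_1\boxtimes M_2\in\cC$ such that
\[\Hom_V(M_1\boxtimes M_2,W)\cong I\binom{W}{M_1\ M_2}\]
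naturally in the weak module $W$. In particular, the fusion rules in $\cC$ are finite.
\item Products and iterates of intertwining operators with inputs in $\cC$ converge. Every product continues analytically to an iterate, and conversely.
\item $(\cC,\boxtimes,V)$ is a braided monoidal category with twist $e^{2\pi iL(0)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is Proposition \ref{proposition:tensor}. Part (2), where convergence refers to each weight component, follows from Proposition \ref{proposition:convergence} and Lemmas \ref{lemma:factor} and \ref{lemma:iso}. We verify the axioms for $\cA,\lambda,\rho$, and $c$.

\medskip\noindent{\it Triangle.}
By \eqref{eq:unit}, both $(1\boxtimes\lambda)\Phi_{1(23)}(u\otimes\1\otimes v)$ and $(\rho\boxtimes1)\Phi_{(12)3}(u\otimes\1\otimes v)$ equal $\Y(u,z_1)v$. Thus $(1\boxtimes\lambda)\cA$ and $\rho\boxtimes1$ agree on the coefficients of $\Y(\Y(u,x_0)\1,x)v$. These coefficients span, because the constant term of $\Y(u,x_0)\1$ is $\rho^{-1}(u)$.

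\medskip\noindent{\it Pentagon.}
Let $g:X_b\to X_{b'}$ be one of the five arrows of the pentagon. It suffices to prove $g\Phi_b=\Phi_{b'}$. Indeed, both routes around the pentagon then send $\Phi_{((12)3)4}$ to $\Phi_{1(2(34))}$, and so they are equal.

The bracketings $b,b'$ have a common proper bracketed set $B$ of two or three consecutive letters. Define
\begin{align*}
\varepsilon&=z_i-z_{i+1},&\zeta&=(z_j)_{j\neq i}&&\mbox{if }B=\{i,i+1\},\\
\varepsilon&=1/x_{\rm root},&\zeta&=(z_j-z_{\max B})_{j\in B}&&\mbox{if }|B|=3.
\end{align*}
In either case $\zeta$ is a configuration of three points, the last of which is $0$, and $(\varepsilon,\zeta)$ are coordinates. Near $\{0\}\times\Delta_3$, the boundary of $Z$ is $\varepsilon=0$. By (D2), a function in $\cN$ has an expansion
\begin{align}\label{eq:edge}
\sum_{\beta,k}\varepsilon^\beta(\log\varepsilon)^k\,\kappa_{\beta,k}(\zeta),
\end{align}
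with $\kappa_{\beta,k}$ analytic on $\Delta_3$, and it is determined by this expansion.

Let $\bar b$ be the bracketing of three letters obtained by contracting $B$ in the first case, and by restricting to $B$ in the second. For $\zeta$ in the region of convergence belonging to $\bar b$, we obtain \eqref{eq:edge} for a weight component of $\Phi_b(w)$ by rearranging the absolutely convergent series $\Y_b(w)$. The resulting formulas hold on all of $\Delta_3$ by analyticity. They are as follows.

If $B=\{i,i+1\}$, then $\kappa_{\beta,k}$ is a weight component of $\Phi_{\bar b}$, evaluated with $w_i\otimes w_{i+1}$ replaced by the coefficient of $\varepsilon^\beta(\log\varepsilon)^k$ in $\Y(w_i,\varepsilon)w_{i+1}$. Here $g=\cA$.

If $B=\{1,2,3\}$, take $w_4$ homogeneous. Then $\kappa_{\beta,k}$ is obtained from one weight component of $\Phi_{\bar b}(w_1\otimes w_2\otimes w_3)$ by applying the linear map which sends $u$ to the coefficient of $\varepsilon^\beta(\log\varepsilon)^k$ in $\Y(u,1/\varepsilon)w_4$. Here $g=\cA\boxtimes1$. The case $B=\{2,3,4\}$ is the same, with $\Y(w_1,1/\varepsilon)u$ and $g=1\boxtimes\cA$.

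The same formulas hold for $b'$. Since $\cA\Phi_{\bar b}=\Phi_{\bar b'}$, the functions $g\Phi_b(w)$ and $\Phi_{b'}(w)$ have the same expansions \eqref{eq:edge}. Hence they are equal.

\medskip\noindent{\it Hexagons.}
Attach a coordinate $z_i$ to $M_i$ for $i=1,2,3$, without requiring $z_3=0$. Write $z_{ij}=z_i-z_j$ and $T=L(-1)$. Let $b$ be a bracketing of any ordering of the three letters, with last letter $j$. Put
\[\widetilde\Phi_b=e^{z_jT}\,\Phi_b\big|_{z_i\mapsto z_{ij}}.\]
By the definition of $\widehat{X_b}$, each weight component of $\widetilde\Phi_b(w)$ is a finite sum. It is analytic on the real chamber of this ordering, and it continues along every path of triples of distinct complex numbers.

Let $g:X_b\to X_{b'}$ be a braiding arrow. Up to renumbering, $g$ is one of
\[c_{M_1\boxtimes M_2,M_3},\qquad c_{M_1,M_2\boxtimes M_3},\qquad c_{M_1,M_2}\boxtimes1,\qquad1\boxtimes c_{M_2,M_3}.\]
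By \eqref{eq:braiding} and the formal Taylor theorem, $g\widetilde\Phi_b(w_1\otimes w_2\otimes w_3)$ has the respective expansions
\begin{align*}
&e^{z_2T}\,\Y(w_3,e^{\pi i}z_{23})\Y(w_1,z_{12})w_2,\\
&e^{z_1T}\,\Y(\Y(w_2,z_{23})w_3,e^{\pi i}z_{13})w_1,\\
&e^{z_3T}\,\Y(\Y(w_2,e^{\pi i}z_{12})w_1,z_{23}+z_{12})w_3,\\
&e^{z_2T}\,\Y(w_1,z_{13}-z_{23})\Y(w_3,e^{\pi i}z_{23})w_2.
\end{align*}
Each is the continuation of $\widetilde\Phi_{b'}$ along a counterclockwise half-turn exchanging the two factors of the braiding. Indeed, we may keep the inner pair of points much closer to each other than to the third point, so that the series converge absolutely along the whole path.

In the same sense, $\cA^{\pm1}$ corresponds to a constant path. The two sides of either hexagon give homotopic paths: one point passes the other two at once, or passes them one after the other. Thus the two sides agree on $\widetilde\Phi_b$, and they are equal.

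\medskip\noindent{\it Twist.}
Since $V$ is $\Z$-graded, $\vartheta=e^{2\pi iL(0)}$ is a natural automorphism of the identity functor, and it is trivial on $V$. By \eqref{eq:braiding} and \eqref{eq:euler2},
\[c^2\,\Y(u,x)v=\Y(u,e^{2\pi i}x)v=\vartheta\,\Y(\vartheta^{-1}u,x)\vartheta^{-1}v.\]
This is the balancing equation.
\end{proof}

\begin{corollary}\label{corollary:regular}
Let $V$ be regular and of countable dimension. Then the weak $V$-modules of finite length form a semisimple braided monoidal category with finite fusion rules. This applies to $V_L^{+}$ for every non-degenerate even lattice $L$.
\end{corollary}
\begin{proof}
Take $\g=0$. A finitely generated weak module is a finite direct sum of irreducible ones. These have countable dimension, so their endomorphism rings are $\C$ by Dixmier's form of Schur's lemma. Hence (F) holds.

Every weak $V_L^+$-module is completely reducible by \cite[Theorem 1.1]{T3}. The $L(n)$, $n\geq0$, act locally finitely on each Fock space in $V_L$, and hence on $V_L^+$.
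\end{proof}

For a simple self-contragredient $\N$-graded $C_2$-cofinite vertex operator algebra, the module category is rigid \cite{Mc}. The next result shows that rigidity can fail without grading restrictions, even in the regular case. We write $\theta$ for the lift of $-1$ which defines $V_L^+$.

\begin{proposition}\label{proposition:nonrigid}
Let $L$ be a non-degenerate even lattice which is not positive definite, and let $V=V_L^+$ and $\g=0$. Let $M$ be an irreducible $V$-submodule of an irreducible $\theta$-twisted $V_L$-module. Then $\Hom_V(M\boxtimes N,V)=0$ for all $N\in\cC$. In particular, $M$ has no dual.
\end{proposition}
\begin{proof}
We may assume that $N$ is irreducible. By \cite{T2}, it is contained either in some $V_{\mu+L}$ or in an irreducible $\theta$-twisted $V_L$-module. The weights of these twisted modules are bounded below \cite{FLM}.

Choose $\alpha\in L$ with $(\alpha,\alpha)=-2m<0$. For $r\geq1$, put $a=e^{r\alpha}+\theta(e^{r\alpha})$, which has weight $-mr^2$. Suppose that $\Y'(u,x)v\neq0$ for an intertwining operator of type $\binom{V}{M\ N}$, and let $w\neq0$ be a coefficient at a leading exponent. There is a $C\in\N$, independent of $r$, such that
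\[a_ku=0\quad(k\geq C-mr^2),\qquad a_kv=0\quad(k\geq Cr).\]
For twisted modules this follows from the lower bound on weights. For $V_{\mu+L}$ it follows from the formula for $Y(e^{\pm r\alpha},x)$. Applying \eqref{eq:borcherds} with $l=C-mr^2$ and $k\geq Cr$, we obtain
\begin{align}\label{eq:toosmall}
a_jw=0\qquad(j\geq C+Cr-mr^2).
\end{align}

Let $w_\beta\neq0$ be the component of $w$ in the Fock space of momentum $\beta\in L$. For large $r$, the component of $Y(a,x)w$ of momentum $\beta+r\alpha$ is $Y(e^{r\alpha},x)w_\beta$. Its lowest power of $x$ is at most $r(\alpha,\beta)$. Hence $a_jw\neq0$ for some $j\geq-r(\alpha,\beta)-1$. For large $r$ this contradicts \eqref{eq:toosmall}.
\end{proof}

\begin{remark}\label{remark:C2}
Let $V$ be a vertex operator algebra of CFT type, and let $\g=0$. Then (F) holds if and only if $V$ is $C_2$-cofinite.

If $V$ is $C_2$-cofinite, then a finitely generated weak module is a sum of finite dimensional generalized weight spaces \cite{Miy}, which gives (F). For the converse we follow the idea of \cite{Li2}. The smooth vectors in the full dual of $V$ form a weak module $W$ under the contragredient action. The space $(V/C_2(V))^*$ lies in $W^\tau$ for $N(a)=2\wt a$. As in Lemma \ref{lemma:F}, condition (F) implies that a nonzero polynomial in $L(0)$ kills $W^\tau$. Thus $V/C_2(V)$ has finitely many weights, and it is finite dimensional.
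\end{remark}

\begin{remark}\label{remark:examples}
Condition (F) can be checked directly in the following two known cases with $\g\neq0$.

(1) Let $V$ be a quotient of the universal affine vertex operator algebra of a simple Lie algebra $\g$ at a non-critical level. Every object of $\cC$ has a finite filtration by quotients of Weyl modules. Its generalized weight spaces are therefore finite dimensional, and (F) holds.

(2) Let $V$ be the $\beta\gamma$ system, with $\wt\beta=1$, $\wt\gamma=0$, and $[\beta_k,\gamma_l]=-\delta_{k+l,-1}$. Let $\g=\C J$, where $J=\beta_{-1}\gamma$. It suffices to show that every object is a sum of finite dimensional joint generalized eigenspaces of $J_0$ and $L(0)$. This property passes to extensions. So let $M$ be generated by a $J_0$-eigenvector $w$ killed by $\beta_k$, $k\geq p$, and by $\gamma_l$, $l\geq q$.

If $p+q\leq1$, then $M$ is a quotient of a spectral flow of a module induced from a cyclic weight module of the Weyl algebra, and the property is clear. If $p+q\geq2$, then $J_{p+q-1}$ acts on such vectors as $\beta_{p-1}\gamma_{q-1}$, and it is locally nilpotent. After passing to the factors of a finite filtration, we may assume that it kills $w$. Then $\gamma_{q-1}w$ satisfies the conditions for $(p-1,q)$. Modulo the submodule which this vector generates, $w$ satisfies those for $(p,q-1)$. Induction on $p+q$ completes the argument.
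\end{remark}

\begin{remark}
Under (F), the braided monoidal structure extends to all integrable weak modules, and hence to all weak modules if $\g=0$. Each is a directed union of objects of $\cC$. Since $I\binom{W}{-\ -}$ takes filtered colimits to limits, the colimit of the tensor products of these objects is a tensor product. For the same reason, $\boxtimes$ commutes with filtered colimits. The structure isomorphisms and their identities therefore pass to the colimit. Compare \cite{MN}.
\end{remark}

\section{Notation}\label{section:notation}

\begin{tabular}{lp{0.72\textwidth}}
$\cC$ & the finitely generated integrable weak modules, Definition \ref{definition:integrable}.\\
(F) & finite dimensionality of the spaces of homomorphisms in $\cC$.\\
$W^\tau$, $P_\tau$ & the vectors of type $\tau$ and their universal module, Lemma \ref{lemma:universal}.\\
$M_h$ & the generalized $h$-eigenspace of $L(0)$.\\
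$a[f]_\infty$, $a[f]_i$ & $\Res_yf(y)Y(a,y)$ and $\Res_yf(z_i+y)Y(a,y)$.\\
$W\ls{x}$ & the sum of the spaces $x^\alpha(\log x)^kW[[x]]$.\\
$F(W)$ & the solutions of \eqref{eq:E1} and \eqref{eq:E2} at $z=0$.\\
$X_b$, $\Y_b$ & the tensor product and the composition for a bracketing $b$.\\
$W_b$ & $W\ls{x_1}\cdots\ls{x_{n-1}}$ in the variables of $b$.\\
$\cN$, $\iota_b$ & the functions on $\Delta_n$ with regular singularities, and their expansion for $b$.\\
$\Phi_b$ & the analytic sum of $\Y_b$, Proposition \ref{proposition:convergence}.\\
$\cA$, $c$, $\lambda$, $\rho$ & the associativity, braiding, and unit isomorphisms.
\end{tabular}

\begin{thebibliography}{HLZ}
\bibitem[AW]{AW} R. Allen and S. Wood, Bosonic ghostbusting: the bosonic ghost vertex algebra admits a logarithmic module category with rigid fusion, Comm. Math. Phys. 390 (2022).
\bibitem[C]{C} T. Creutzig, Tensor categories of weight modules of $\widehat{\mathfrak{sl}}_2$ at admissible level, arXiv:2311.10240.
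\bibitem[D]{D} P. Deligne, {\it \'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.
\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky, and A. Meurman, {\it Vertex Operator Algebras and the Monster}, Academic Press, 1988.
\bibitem[FZ]{FZ} I. Frenkel and Y. Zhu, Vertex operator algebras associated to representations of affine and Virasoro algebras, Duke Math. J. 66 (1992).
\bibitem[GY]{GY} X. Gao and C. Yang, Representability of intertwining operators for weak modules of vertex operator algebras, arXiv:2611.20048.
\bibitem[H1]{H1} Y.-Z. Huang, Differential equations and intertwining operators, Commun. Contemp. Math. 7 (2005).
\bibitem[H2]{H2} Y.-Z. Huang, Cofiniteness conditions, projective covers and the logarithmic tensor product theory, J. Pure Appl. Algebra 213 (2009).
\bibitem[H3]{H3} Y.-Z. Huang, $C_1$-cofiniteness and vertex algebraic tensor categories, preprint, 2025.
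\bibitem[HLZ]{HLZ} Y.-Z. Huang, J. Lepowsky, and L. Zhang, Logarithmic tensor category theory for generalized modules for a conformal vertex algebra, Parts I--VIII; Part VIII is arXiv:1110.1931.
\bibitem[KL]{KL} D. Kazhdan and G. Lusztig, Tensor structures arising from affine Lie algebras I--IV, J. Amer. Math. Soc. 6 (1993) and 7 (1994).
\bibitem[LL]{LL} J. Lepowsky and H. Li, {\it Introduction to Vertex Operator Algebras and Their Representations}, Birkh\"auser, 2004.
\bibitem[Li1]{Li1} H. Li, An analogue of the Hom functor and a generalized nuclear democracy theorem, Duke Math. J. 93 (1998).
\bibitem[Li2]{Li2} H. Li, Some finiteness properties of regular vertex operator algebras, J. Algebra 212 (1999).
\bibitem[Mc]{Mc} R. McRae, Rigidity for pivotal braided r-categories of moderate growth and applications to vertex operator algebras, arXiv:2611.17732.
\bibitem[MN]{MN} R. McRae and C. Negron, Cocompletions for non-abelian vertex tensor categories, arXiv:2606.07987.
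\bibitem[Mil]{Mil} A. Milas, Weak modules and logarithmic intertwining operators for vertex operator algebras, Contemp. Math. 297 (2002).
\bibitem[Miy]{Miy} M. Miyamoto, Modular invariance of vertex operator algebras satisfying $C_2$-cofiniteness, Duke Math. J. 122 (2004).
\bibitem[Mo]{Mo} Y. Moriwaki, Conformal blocks, parenthesized braid operad, and $c=1/2$ Virasoro vertex operator algebra, arXiv:2606.23076.
\bibitem[T1]{T1} K. Tanabe, A generalization of intertwining operators for vertex operator algebras, arXiv preprint, 2016.
\bibitem[T2]{T2} K. Tanabe, The irreducible weak modules for the fixed point subalgebra of the vertex algebra associated to a non-degenerate even lattice by an automorphism of order 2, arXiv:1910.07126.
\bibitem[T3]{T3} K. Tanabe, Representations of the fixed point subalgebra of the vertex algebra associated to a non-degenerate even lattice by an automorphism of order 2, arXiv:2005.12910.
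\end{thebibliography}

\end{document}
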